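# The Sharp Degree Threshold for Stabilizer Free Weak Galerkin Methods on Polytopal Meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stabilizer free weak Galerkin (WG) method for the biharmonic equation has unknowns of degree $k$ and a weak Laplacian of higher degree $j$. We determine how fast $j$ must grow with $k$. Every convex polytope $T$, in any dimension, has an explicit affine invariant $\gamma(T)\ge1$ which is the exact threshold for $j/k$. Above it, the method is stable uniformly in the mesh size and the degree. Below it, the coercivity constant is exponentially small in $k$. Among polygons, $\gamma=1$ only for triangles and parallelograms, and $\gamma=\sqrt3$ for the regular hexagon. The customary rule $j=k+\text{const}$ can make the method diverge exponentially as $k\to\infty$. For nonconvex elements and elements with hanging nodes, the threshold is of order $k^2$, up to a logarithm.

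## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytopal domain. The model problem is
$$
\Delta^2u=f\ \text{ in }\Omega,\qquad u=g,\quad \partial_{\mathbf n}u=\phi\ \text{ on }\partial\Omega. \tag{1.1}
$$
Its weak solution is the function in $H^2(\Omega)$ with these boundary values that satisfies $(\Delta u,\Delta v)=(f,v)$ for all $v\in H_0^2(\Omega)$.

WG methods [17, 13] replace $\Delta$ by a weak Laplacian $\Delta_w$ acting on discontinuous polynomials of degree $k$, and add a stabilizer. Ye and Zhang [18] showed that the stabilizer can be dropped if $\Delta_w$ is computed with polynomials of sufficiently high degree $j$. This degree is then the only parameter left to choose. On a convex element with $N$ faces their proof uses $j=k+2N-1$, with a constant exponential in $k$. Their computations use $j=k+2$ and $j=k+3$.

C. Wang [16] treats nonconvex elements with $j=k+2N+O(1)$. Raising the degree also replaces stabilization for second order problems [11, 19, 2] and for virtual elements [5]. These analyses keep $k$ fixed and look for a sufficient increment $j-k$. Another remedy, not studied here, is to use piecewise polynomials on a subdivision of each element [7, 8].

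The purpose of this paper is to find the degree that is actually needed. The right rule turns out to be multiplicative. We define a number $\gamma(T)$ by comparing two small linear programs, see (2.8), and prove the following.

1. If $j\ge(\gamma(T)+\varepsilon)k+C_0$, then $\|\Delta_wv\|_T$ is equivalent to the $hp$ interior penalty norm, with constants independent of $h_T$, $k$ and $j$ (Theorem 3.7).
2. If $j\le(\gamma(T)-\varepsilon)k$, the coercivity constant is at most $\mathrm e^{-ck}$ for large $k$ (Theorem 5.2).
3. If $j-k$ is fixed, the face unknowns can grow exponentially in $k$ for a load of any prescribed finite smoothness (Theorem 6.2). This happens on honeycomb meshes and on the pentagonal meshes of [18].
4. If $T$ is nonconvex or has hanging nodes, then $j\ge Ck^2$ is sufficient and $j\ge ck^2/\log k$ is necessary (Theorem 7.1).

The first two statements also hold for the weak gradient. The threshold is asymptotic: we do not determine the least $j$ for a given small $k$, or the behavior when $j/k\to\gamma(T)$. The fixed-degree error estimates of [18] are not affected.

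The proofs use the extremal function and the metric of a convex body, developed by Baran [4], Burns, Levenberg and Ma'u [6], and Ma'u [12]. They also use the Ohsawa–Takegoshi extension theorem [14] and classical localized polynomials on the Ditzian–Totik scale [9]. Testing one face at a time follows [18, 16]. The quadratic barrier in the fourth statement has analogues in sampling theory [15, 1].

## 2. Weak Galerkin Finite Element Methods

Let $\mathcal T_h$ be a partition of $\Omega$ into closed connected Lipschitz polytopes $T$ of diameter $h_T\le h$. The boundary of each element is divided into *faces*, which are convex polytopes of dimension $d-1$. An interior face belongs to two elements, and each face $e$ has a fixed unit normal $\mathbf n_e$. We write $\|\cdot\|_K$ for the $L^2(K)$ norm. For $k\ge2$, the space of [18] is
$$
V_h=\{v=\{v_0,v_b,v_n\mathbf n_e\}:\ v_0\in P_k(T),\ v_b\in P_k(e),\ v_n\in P_{k-1}(e)\}.
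$$
Its subspace $V_h^0$ is defined by $v_b=v_n=0$ on $\partial\Omega$. For $j>k$, the weak Laplacian $\Delta_wv\in P_j(T)$ is given by
$$
(\Delta_wv,\varphi)_T=(v_0,\Delta\varphi)_T-\langle v_b,\partial_{\mathbf n}\varphi\rangle_{\partial T}+\langle v_n\mathbf n_e\cdot\mathbf n,\varphi\rangle_{\partial T}\qquad\forall\varphi\in P_j(T). \tag{2.1}
$$
Let $Q_b$ and $Q_n$ be the $L^2$ projections onto $P_k(e)$ and $P_{k-1}(e)$.

**Weak Galerkin Algorithm** [18]. *Find $u_h\in V_h$ with $u_b=Q_bg$ and $u_n\mathbf n_e\cdot\mathbf n=Q_n\phi$ on $\partial\Omega$ such that*
$$
(\Delta_wu_h,\Delta_wv)_{\mathcal T_h}=(f,v_0)\qquad\forall v\in V_h^0. \tag{2.2}
$$

Put $\alpha=v_0-v_b$ and $\beta=(v_n\mathbf n_e-\nabla v_0)\cdot\mathbf n$ on $\partial T$. Integration by parts turns (2.1) into
$$
(\Delta_wv,\varphi)_T=(\Delta v_0,\varphi)_T+\langle\alpha,\partial_{\mathbf n}\varphi\rangle_{\partial T}+\langle\beta,\varphi\rangle_{\partial T}. \tag{2.3}
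$$
For $r\ge1$ define
$$
[v]_{r,T}^2=\|\Delta v_0\|_T^2+\frac{r^6}{h_T^3}\|\alpha\|_{\partial T}^2+\frac{r^2}{h_T}\|\beta\|_{\partial T}^2,\qquad [v]_r^2=\sum_T[v]_{r,T}^2 .
$$
Then $[v]_1$ is the discrete $H^2$ norm of [18], and $[v]_k$ has the weights of the $hp$ interior penalty method [10].

Call $T$ *proper* if it is convex and its faces $e_1,\dots,e_N$ are exactly its facets. Let $\lambda_i$ be the affine function that equals, on $T$, the distance to the hyperplane of $e_i$ divided by $h_T$. A proper element is *$\rho$-regular* if $N\le1/\rho$ and each $e_i$ contains a point $m_i$ with $\lambda_l(m_i)\ge\rho$ for all $l\ne i$. Every proper element is $\rho$-regular for some $\rho>0$. At the point $(m_1+m_2)/2$, all $\lambda_l$ are at least $\rho/2$.

When one face $e$ is under discussion, we number it $e_1$ and call its hyperplane $H$. The letter $K$ stands for $T$ or $e$, with index sets $I_T=\{1,\dots,N\}$ and $I_e=\{2,\dots,N\}$.

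For $h_T=1$ and $p\in P_r(K)$, $r\ge1$, we use the standard inverse inequalities
$$
\|\nabla p\|_{L^q(K)}\le Cr^2\|p\|_{L^q(K)}\ \ (q=2,\infty),\qquad \|p\|_{\partial K}\le Cr\|p\|_K,\qquad \|p\|_{L^\infty(K)}\le Cr^d\|p\|_K, \tag{2.4}
$$
with $C=C(d,\rho)$. Integrate the second one over homothetic copies of $K$. This shows that a boundary layer of width $\tau$ carries at most $C\tau r^2\|p\|_K^2$. Hence, for a small $c_0=c_0(d,\rho)$,
$$
\|p\|_K\le2\|p\|_{K'}\quad\forall p\in P_k(K),\qquad K'=\{x\in K:\lambda_i(x)\ge c_0k^{-2},\ i\in I_K\}. \tag{2.5}
$$

We also use the $hp$ approximation estimates of [3], combined with Sobolev extension and the multiplicative trace inequality. For integers $s\le r+1$ and $w\in H^s(T)$, there is $\pi_rw\in P_r(T)$ with
$$
|w-\pi_rw|_{l,T}+(h_T/r)^{1/2}\|\nabla^l(w-\pi_rw)\|_{\partial T}\le C(h_T/r)^{s-l}|w|_{s,T},\qquad 0\le l<s. \tag{2.6}
$$
Both (2.4) and (2.6) hold on any Lipschitz polytope, with constants depending on its shape.

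We now define the threshold. Let
$$
M_K=\Big\{\mu\in[0,\infty)^{I_K}:\ \sum_{i\in I_K}\mu_i\lambda_i=1\text{ on }K\Big\}.
$$
Then $\sum\mu_i\le1/\rho$ on $M_e$ and $\sum\mu_i\le2/\rho$ on $M_T$. For $x$ in the relative interior of $e$ and $t\neq0$ tangent to $e$, set
$$
B_K(x,t)^2=\max_{\mu\in M_K}\sum_{i\ge2}\mu_i\frac{(t\cdot\nabla\lambda_i)^2}{\lambda_i(x)}, \tag{2.7}
$$
$$
\gamma(T)=\max_{e\subset\partial T}\ \sup_{x,t}\ \frac{B_e(x,t)}{B_T(x,t)}. \tag{2.8}
$$
Formula (2.7) is a form of the Baran metric. Informally, $rB_K(x,t)$ is the highest frequency at $x$, in the direction $t$, of a polynomial of degree $r$ bounded on $K$. The condition $j>\gamma(T)k$ says that the test functions can follow every oscillation of the face unknowns.

**Lemma 2.1.** *The function $B_e$ depends only on $e$. The number $\gamma(T)$ is an affine invariant, and $1\le\gamma(T)\le\rho^{-1/2}$.*

*Proof.* Since $K$ is bounded, Farkas' lemma shows that an affine function $\ell\ge0$ on $K$ is a nonnegative combination of the $\lambda_i$, $i\in I_K$. In particular, taking $\ell=1-\lambda_i$, for each $i$ there is $\mu\in M_K$ with $\mu_i\ge1$.

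The expression $(t\cdot\nabla\ell)^2/\ell(x)$, read as zero if $\ell|_e=0$, is positively homogeneous and subadditive in $\ell$. So $B_K^2$ is the maximum of $\sum_\ell(t\cdot\nabla\ell)^2/\ell(x)$ over all finite partitions of unity on $K$ by nonnegative affine functions. This proves the first two claims and $B_T\le B_e$. Finally,
$$
B_e^2\le\rho^{-1}\max_{i\ge2}\frac{(t\cdot\nabla\lambda_i)^2}{\lambda_i(x)}\le\rho^{-1}B_T^2 .\qquad\square
$$

## 3. Well Posedness

Until Corollary 3.8, $T$ is $\rho$-regular and is scaled so that $h_T=1$. Constants may depend on $d$, $\rho$ and the parameters $\varepsilon,\eta,L,\Lambda$ in the statements. They never depend on $k$ or $j$. The goal is a norm equivalence, and six lemmas prepare its test functions.

For $z$ in the complexified affine hull of $K$, define $G_K(z)\ge0$ by
$$
\cosh G_K(z)=\max_{\mu\in M_K}\sum_i\mu_i|\lambda_i(z)|=1+\max_{\mu\in M_K}\sum_i\mu_i\big(|\lambda_i(z)|-\operatorname{Re}\lambda_i(z)\big). \tag{3.1}
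$$
This is the extremal function of $K$, see [12]. Since $\cosh G_K$ is Lipschitz,
$$
|G_K(z)-G_K(z')|\le C|z-z'|^{1/2}. \tag{3.2}
$$
For $s\ge0$ and $\zeta\in\mathbb C$ we have
$$
|s+\zeta|-\operatorname{Re}(s+\zeta)\le\min\{2|\zeta|,\ |\zeta|^2/(2s)\}. \tag{3.3}
$$
Together with $G^2/2\le\cosh G-1$, this gives, for $x,t$ as in (2.7) and $\tau\ge0$,
$$
G_T(x+\mathrm i\tau t)\le\tau B_T(x,t). \tag{3.4}
$$

Part (a) of the next lemma is known [6, 12] and holds for every convex polytope. Part (b) turns the infinitesimal comparison (2.8) into a global one.

**Lemma 3.1.** *(a) The function $G_K$ is plurisubharmonic, and $|p(z)|\le\mathrm e^{rG_K(z)}\|p\|_{L^\infty(K)}$ for $p\in P_r(K)$.*

*(b) On the complexified hyperplane $H_{\mathbb C}$, we have $G_e\le\gamma(T)\,G_T$.*

*Proof.* On $\{\sum\zeta_i=1\}$, the function $\operatorname{arccosh}\sum|\zeta_i|$ is the extremal function of the simplex and is plurisubharmonic [4]. The function $G_K$ is a finite maximum, over the vertices of $M_K$, of its compositions with affine maps. So $G_K$ is plurisubharmonic.

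By continuity it suffices to prove both inequalities for $z=u+\mathrm iw$ with $w\ne0$ and no $\lambda_i(z)$ in $(-\infty,0]$. Then $s=G_K(z)>0$. Put $\kappa=\cosh s$, and let $\mu^*$ be a maximizer in (3.1). Linear programming duality gives a real point $y$ in the affine hull of $K$ with $|\lambda_i(z)|\le\kappa\lambda_i(y)$ for $i\in I_K$, and equality when $\mu_i^*>0$. Set
$$
x=\frac{\kappa y+u}{\kappa+1},\qquad x'=\frac{\kappa y-u}{\kappa-1}.
$$
Then
$$
0<|\lambda_i(z)|+\operatorname{Re}\lambda_i(z)\le(\kappa+1)\lambda_i(x),\qquad 0\le|\lambda_i(z)|-\operatorname{Re}\lambda_i(z)\le(\kappa-1)\lambda_i(x'). \tag{3.5}
$$
Multiplying these gives $(w\cdot\nabla\lambda_i)^2\le\lambda_i(x)\lambda_i(x')\sinh^2s$. Therefore the ellipse
$$
E(\theta)=\frac{1+\cos\theta}2\,x+\frac{1-\cos\theta}2\,x'+\frac{\sin\theta}{\sinh s}\,w
$$
lies in $K$ for real $\theta$. Since $E(\mathrm is)=z$ and $p\circ E$ is a trigonometric polynomial of degree at most $r$, part (a) follows.

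Now take $K=e$. By (3.5), $x$ lies in the relative interior of $e$, and
$$
|\lambda_i(z)|-\operatorname{Re}\lambda_i(z)=\frac{(w\cdot\nabla\lambda_i)^2}{|\lambda_i(z)|+\operatorname{Re}\lambda_i(z)}\ge\frac{(w\cdot\nabla\lambda_i)^2}{(\kappa+1)\lambda_i(x)},\qquad i\ge2,
$$
with equality when $\mu_i^*>0$. With $\gamma=\gamma(T)\ge1$, we obtain
$$
\cosh G_e(z)-1\le\frac{B_e(x,w)^2}{\kappa+1}\le\frac{\gamma^2B_T(x,w)^2}{\kappa+1}\le\gamma^2(\cosh G_T(z)-1)\le\cosh(\gamma G_T(z))-1.\qquad\square
$$

Next we introduce the scale on which polynomials of degree $k$ vary. Let $\delta(s)=k^{-1}(s+k^{-2})^{1/2}$. For $a,x\in T$ and $w\in\mathbb C^d$, put
$$
|w|_a^2=\sum_{i=1}^N\frac{|w\cdot\nabla\lambda_i|^2}{\delta(\lambda_i(a))^2},\qquad\omega_a(x)=1+|x-a|_a .
$$
Let $\nu(a)$ be the $(d-1)$-dimensional measure of the set of real vectors $t$ tangent to $e$ with $|t|_a\le1$.

**Lemma 3.2.** *(a) For $a,x\in T$ we have $\omega_a(x)^{-1}|w|_a\le|w|_x\le\omega_a(x)|w|_a$. Hence $\omega_x(a)\le\omega_a(x)^2$ and $(\nu(a)/\nu(x))^{\pm1}\le\omega_a(x)^{d-1}$.*

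*(b) If $x\in K$ and $w$ is a complex vector parallel to $K$ with $|w|_x\le1$, then $G_K(x+w)\le C/k$.*

*(c) We have*
$$
\int_T\frac{dx}{\nu(a)\,\omega_a(x)^{3d}}\le Ck^{-2}\quad(a\in e),\qquad\int_e\frac{da}{\nu(a)\,\omega_a(x)^{3d}}\le C\quad(x\in T).
$$

*Proof.* Part (a) follows from $|\delta(s)-\delta(s')|\le k^{-2}|s-s'|/\delta(s')$ and $\delta\ge k^{-2}$. For (b), the right side of (3.3) is at most $3k^{-2}$ when $|\zeta|\le\delta(s)$. Insert this in (3.1).

For $a\in e$, the real unit ball of $|\cdot|_a$ is an ellipsoid in the slab $|w\cdot\nabla\lambda_1|\le k^{-2}$, with central section $\nu(a)$. Its volume is thus at most $2k^{-2}\nu(a)$, which gives the first bound in (c).

By (a), the second integrand is at most $\nu(x)^{-1}(1+|a-x|_x)^{-d}$. Replacing $a-x$ by $a-\bar x$, where $\bar x$ is the $|\cdot|_x$-orthogonal projection of $x$ on $H$, only increases this function. Its integral over $H$ is then a constant depending on $d$. $\square$

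**Lemma 3.3.** *Let $\eta>0$ and $L\in\mathbb N$. For $a\in e$ there is a polynomial $\psi_a$ of degree at most $\eta k+C$ with $\psi_a(a)=1$ and $|\psi_a|\le C\omega_a^{-L}$ on $T$. If $a$ lies in the set $e'$ of (2.5), then $\psi_a$ can be chosen divisible by $\lambda_2^2\cdots\lambda_N^2$.*

*Proof.* Let $n=\lceil\eta'k\rceil+1$ with $\eta'>0$ small, and let
$$
\Phi(\theta)=\Big(\frac{\sin(n\theta/2)}{n\sin(\theta/2)}\Big)^{2L},\qquad\chi(s;s_0)=\frac{\Phi(\theta-\theta_0)+\Phi(\theta+\theta_0)}{1+\Phi(2\theta_0)}. \tag{3.6}
$$
Here $s=\sin^2(\theta/2)$, $s_0=\sin^2(\theta_0/2)$ and $\theta,\theta_0\in[0,\pi]$. Then $\chi$ is a polynomial in $s$ of degree at most $L(n-1)$, and $\chi(s_0;s_0)=1$. Since $|s-s_0|\le\sqrt{s_0}\,|\theta-\theta_0|+|\theta-\theta_0|^2/4$,
$$
0\le\chi(s;s_0)\le C(1+k|\theta-\theta_0|)^{-2L}\le C\big(1+|s-s_0|/\delta(s_0)\big)^{-L}.
$$
Take $\psi_a=\prod_i\chi(\lambda_i;\lambda_i(a))$.

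If $a\in e'$ and $i\ge2$, then $\lambda_i(a)\ge c\,\delta(\lambda_i(a))$, so $\lambda_i/\lambda_i(a)\le C\omega_a$ on $T$. Use $L+2N$ in place of $L$ and multiply by $\prod_{i\ge2}(\lambda_i/\lambda_i(a))^2$. $\square$

**Lemma 3.4.** *If $p$ has degree at most $\Lambda k$, then $\nu(x)\,p(x)^2\le C\|p\|_e^2$ for all $x\in e$.*

*Proof.* Let $a$ maximize $\nu p^2$ on $e$, and normalize $p(a)=1$. By Lemma 3.2(a), $|p|\le\omega_a^{(d-1)/2}$ on $e$. Hence $p\psi_a$, with $L=d$ and $\eta=1$, is bounded by $C$ on $e$. By Lemmas 3.1(a) and 3.2(b), it is bounded by $C$ on the ball $|z-a|_a\le1$ in $H_{\mathbb C}$. It equals $1$ at $a$, so Cauchy's estimate gives $|p|\ge c$ on
$$
D=\{x\in e:|x-a|_a\le c\}.
$$

It remains to show that $|D|\ge c\,\nu(a)$. Let $a'=a+\tau k^{-2}(m_1-a)$ with $0<\tau\le1$. Then $|a'-a|_a\le C\tau$, and for $i\ge2$,
$$
\lambda_i(a')\ge\tfrac12\lambda_i(a)+\tau\rho k^{-2}\ge c\tau\,\delta(\lambda_i(a)).
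$$
For a small fixed $\tau$, the set $D$ therefore contains the real $|\cdot|_a$-ball in $H$ with center $a'$ and radius $c\tau$. $\square$

We use the Ohsawa–Takegoshi theorem [14] in the following form. Let $\Psi$ be plurisubharmonic on $\mathbb C^d$, and let $p$ be holomorphic on $\{\zeta_d=0\}$ with the right side below finite. Then $p$ has an entire extension $F$ such that, with an absolute constant $C$,
$$
\int_{\mathbb C^d}\frac{|F|^2\mathrm e^{-\Psi}}{(1+|\zeta_d|^2)^2}\le C\int_{\{\zeta_d=0\}}|p|^2\mathrm e^{-\Psi}. \tag{3.7}
$$

**Lemma 3.5.** *Let $0\le r\le\Lambda k$ and $a\in e$. Let $p$ be a real polynomial on $H$ with $|p|\le\mathrm e^{rG_T}$ on $H_{\mathbb C}$. Then $p$ has a real polynomial extension $F$ of degree at most $r+d+2$ with $|F|\le C\omega_a^{2d+2}$ on $T$.*

*Proof.* Choose affine coordinates $\zeta$ with $|\zeta|=|z-a|_a$ and $H_{\mathbb C}=\{\zeta_d=0\}$. Apply (3.7) with $\Psi=2rG_T+d\log(1+|\zeta|^2)$. The right side is bounded in terms of $d$, so
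$$
\int_{\mathbb C^d}|F|^2\mathrm e^{-2rG_T}(1+|\zeta|^2)^{-d-2}\le C .
$$
Since $\mathrm e^{G_T}=O(|\zeta|)$ at infinity, the mean value inequality on unit balls gives $F=O(|\zeta|^{r+d+2})$. Thus $F$ is a polynomial of the stated degree.

For $x\in T$, Lemma 3.2(a,b) gives $rG_T\le C$ on the $\zeta$-ball with center $x$ and radius $1/\omega_a(x)$. The mean value inequality on that ball yields $|F(x)|^2\le C\omega_a(x)^{2d}\omega_a(x)^{2d+4}$. Finally, replace $F$ by its real part on $\mathbb R^d$. $\square$

**Lemma 3.6.** *Let $0<\varepsilon\le1$ and $p\in P_k(e)$. There is a polynomial $q$ of degree at most $(\gamma(T)+\varepsilon)k+C$, divisible by $\lambda_2^2\cdots\lambda_N^2$, such that*
$$
\langle p,q\rangle_e=\|p\|_e^2,\qquad\|(1+k^2\lambda_1)q\|_T\le Ck^{-1}\|p\|_e .
$$

*Proof.* We may assume $p\neq0$. For $a\in e'$, take the divisible polynomial $\psi_a$ of Lemma 3.3 with $L=5d+3$ and $\eta=\varepsilon/(3\rho^{-1/2}+1)$. Let $n_0\le\eta k+C$ bound its degree.

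Let $R_a\in P_{k+2n_0}(e)$ represent evaluation at $a$ in the $L^2(e)$ inner product. Lemma 3.4 gives $\|R_a\|_e\le C\nu(a)^{-1/2}$. A second application gives
$$
|R_a(x)|\le C\nu(a)^{-1/2}\nu(x)^{-1/2}\le C\nu(a)^{-1}\omega_a(x)^{(d-1)/2},\qquad x\in e .
$$
Thus $|R_a\psi_a|\le C/\nu(a)$ on $e$. By both parts of Lemma 3.1,
$$
|R_a\psi_a|\le C\nu(a)^{-1}\mathrm e^{rG_T}\ \text{ on }H_{\mathbb C},\qquad r=\gamma(T)(k+3n_0).
$$
Extend $R_a\psi_a$ from $H$ to a polynomial $F_a$ by Lemma 3.5, and put $\varphi_a=F_a\psi_a$. Since $1+k^2\lambda_1\le\omega_a$,
$$
\langle p,\varphi_a\rangle_e=\langle p\psi_a^2,R_a\rangle_e=p(a),\qquad(1+k^2\lambda_1)|\varphi_a|\le C\nu(a)^{-1}\omega_a^{-3d}\ \text{ on }T. \tag{3.8}
$$

All $\varphi_a$ lie in the space $W$ of multiples of $\lambda_2^2\cdots\lambda_N^2$ of degree at most $r+n_0+d+2\le(\gamma(T)+\varepsilon)k+C$. Give $W$ the Hilbert norm $\|(1+k^2\lambda_1)\,\cdot\,\|_T$. Let $\sigma\in W$ represent the functional $\langle p,\cdot\rangle_e$, and write $\tilde\sigma=(1+k^2\lambda_1)\sigma$. By (3.8), the Cauchy–Schwarz inequality and Lemma 3.2(c),
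$$
p(a)^2\le Ck^{-2}\int_T\frac{\tilde\sigma(x)^2\,dx}{\nu(a)\,\omega_a(x)^{3d}},\qquad a\in e'.
$$
Integrate over $e'$ and use Lemma 3.2(c) and (2.5). This gives $\|p\|_e\le Ck^{-1}\|\tilde\sigma\|_T$. Since $\langle p,\sigma\rangle_e=\|\tilde\sigma\|_T^2$, the polynomial $q=\|p\|_e^2\,\sigma/\|\tilde\sigma\|_T^2$ has the required properties. $\square$

**Theorem 3.7.** *Let $0<\varepsilon\le1$. There are positive constants $C_0,C_1,C_2$, depending only on $d,\rho,\varepsilon$, with the following property. If $T$ is $\rho$-regular, $k\ge2$ and*
$$
j\ge(\gamma(T)+\varepsilon)k+C_0, \tag{3.9}
$$
*then*
$$
C_1[v]_{j,T}\le\|\Delta_wv\|_T\le C_2[v]_{j,T}\qquad\forall v\in V_h .
$$

*Proof.* The statement is scale invariant. The upper bound follows from (2.3) and (2.4). The spaces $V_h$ increase with $k$, so for the lower bound we may take the largest $k$ allowed by (3.9). Then $j\le Ck$. We choose $C_0$ so that the three test functions below lie in $P_j(T)$.

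Let $b=\prod_i(1-\chi(\lambda_i;0))^2$, with $\chi$ from (3.6), $L=1$, and $\eta'$ so small that $\deg b\le\varepsilon k+C$. This polynomial vanishes with its gradient on $\partial T$, and $0\le b\le1$. Moreover $b\ge c$ on $T'$, because $\Phi\le1-c$ on $[\sqrt{c_0}/k,\pi]$. By (2.5) and (2.3),
$$
c\|\Delta v_0\|_T^2\le(\Delta v_0,b\Delta v_0)_T=(\Delta_wv,b\Delta v_0)_T\le\|\Delta_wv\|_T\|\Delta v_0\|_T .
$$
So both $\Delta v_0$ and $\sigma=\Delta_wv-\Delta v_0$ have norm at most $C\|\Delta_wv\|_T$.

Take $q$ from Lemma 3.6 with $p=\alpha|_e$. The function $\lambda_1q$ vanishes on $\partial T$. Its normal derivative is $-q$ on $e$ and zero on the other faces. Hence (2.3) gives
$$
\|\alpha\|_e^2=-(\sigma,\lambda_1q)_T\le Ck^{-3}\|\sigma\|_T\|\alpha\|_e .
$$
Now take $q$ with $p=\beta|_e$. By (2.3) and (2.4),
$$
\|\beta\|_e^2=(\sigma,q)_T-\langle\alpha,\partial_{\mathbf n}q\rangle_e\le C\big(\|\sigma\|_T+k^3\|\alpha\|_e\big)\|q\|_T\le Ck^{-1}\|\sigma\|_T\|\beta\|_e .
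$$
Summing over the faces completes the proof. $\square$

**Corollary 3.8.** *If all elements are $\rho$-regular and satisfy (3.9), then (2.2) has a unique solution. If $g=\phi=0$, then $[u_h]_j\le C\|f\|_\Omega$, with $C$ independent of $h$, $k$ and $j$.*

*Proof.* Let $v\in V_h^0$ and $w\in H^2(\Omega)$. The functions $v_b$ and $v_n$ are single valued and vanish on $\partial\Omega$, so Green's formula gives
$$
(v_0,\Delta w)=\sum_T\big[(\Delta v_0,w)_T+\langle\alpha,\partial_{\mathbf n}w\rangle_{\partial T}+\langle\beta,w\rangle_{\partial T}\big]. \tag{3.10}
$$
Extend $v_0$ by zero to a ball containing $\Omega$, and solve $\Delta w=v_0$ there with $\|w\|_{H^2}\le C\|v_0\|_\Omega$. Then (3.10) and the trace inequality give $\|v_0\|_\Omega\le C[v]_1$. Hence $[\,\cdot\,]_1$ is a norm on $V_h^0$, and both claims follow from Theorem 3.7. $\square$

## 4. An Error Estimate in $H^2$

Uniform stability gives the usual rate of polytopal interior penalty methods [10], which is optimal in $h$ and loses $k^{3/2}$. We regard $u$ as a weak function with $\alpha=\beta=0$.

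**Theorem 4.1.** *Under the assumptions of Corollary 3.8, let $j\le\Lambda k$ and $u\in H^s(\Omega)$ for an integer $4\le s\le k+1$. Then, with $C$ independent of $h$, $k$ and $j$,*
$$
[u-u_h]_k\le C\,h^{s-2}k^{7/2-s}\,|u|_{s,\Omega}.
$$

*Proof.* Write $R=h^{s-2}k^{7/2-s}|u|_{s,\Omega}$. Let $u_I=\{\pi_ku,\,Q_bu,\,Q_n(\nabla u\cdot\mathbf n_e)\mathbf n_e\}$, and let $\tau=\pi_k\Delta u$ on each element. The jumps of $u_I$ are $Q_b(\pi_ku-u)$ and $Q_n\partial_{\mathbf n}(u-\pi_ku)$. So (2.6) gives $[u-u_I]_k\le CR$. Then (2.3), (2.4) and (2.6) give $\|\Delta_wu_I-\tau\|_\Omega\le CR$.

Let $v=u_I-u_h\in V_h^0$ and $E=\tau-\Delta u$. Combining (2.2), (2.3) and (3.10) with $w=\Delta u$, we get the error equation
$$
\|\Delta_wv\|_\Omega^2=(\Delta_wu_I-\tau,\Delta_wv)_{\mathcal T_h}+\sum_T\big[(\Delta v_0,E)_T+\langle\alpha,\partial_{\mathbf n}E\rangle_{\partial T}+\langle\beta,E\rangle_{\partial T}\big].
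$$
By (2.6) and Theorem 3.7, the right side is at most $CR[v]_k$ and the left side is at least $c[v]_k^2$. The triangle inequality finishes the proof. $\square$

## 5. Instability below the Threshold

In this section and the next, the elements are fixed and proper, and constants may depend on them. We construct a face polynomial that oscillates faster than any test function.

**Lemma 5.1.** *Suppose $B_e(x_0,t)>\Gamma B_T(x_0,t)$ with $\Gamma>0$. Then there is $c>0$ such that, for all large $k$, some $p\in P_k(e)$ with $\|p\|_{L^\infty(e)}=1$ satisfies*
$$
|\langle p,\varphi\rangle_e|\le\mathrm e^{-ck}\|\varphi\|_{L^\infty(T)}\qquad\text{whenever }\deg\varphi\le\Gamma k .
$$
*If the hypothesis holds for both elements containing $e$, with the same $x_0,t,\Gamma$, then one $p$ serves for both.*

*Proof.* Scale so that $\operatorname{diam}e\le1$, and abbreviate $B_K=B_K(x_0,t)$. Choose $\kappa\in(0,1)$ and $L\in\mathbb N$ with
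$$
L\kappa B_e>\Gamma(L+2)B_T. \tag{5.1}
$$
The polynomial $p$ will depend on $T$ only through this choice, which proves the last assertion.

Let $\mu\in M_e$ attain $B_e$, and put $y(x)=(\sqrt{\mu_i\lambda_i(x)})_{i:\mu_i>0}$. This is a unit vector for $x\in e$, and it is holomorphic near $x_0$. The derivative $\partial_ty(x_0)$ is orthogonal to $y(x_0)$ and has length $B_e/2$. Let $\xi$ be its unit direction, and let $\zeta=y(x_0)+\mathrm i\kappa\xi$. For a real unit vector $y$ we have $|\zeta\cdot y|\le1$, with equality only at $y=\pm y(x_0)$.

With $n=\lfloor k/(L+2)\rfloor$ and $Y(x)=1-(x-x_0)\cdot(x-x_0)$, define
$$
P(x)=\tfrac12Y(x)^n\sum_{\text{all signs}}\Big(\sum_i\pm\,\zeta_iy_i(x)\Big)^{2Ln}.
$$
The sum is even in every $y_i$, so $P$ is a polynomial of degree at most $(L+2)n\le k$. If the signs are not all equal, the inner sum has modulus less than $1$ on all of $e$, since $y(x)$ has nonnegative entries and $y(x_0)$ has positive entries. Therefore
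$$
P=Z^n+O(\mathrm e^{-cn})\ \text{ on }e,\qquad Z=Y\,(\zeta\cdot y)^{2L}.
$$
Here $Z(x_0)=1$, $|Z|<1$ on $e\setminus\{x_0\}$, and $\partial_tZ(x_0)=\mathrm iL\kappa B_e$.

The $\tau$-derivative of $\log|Z(x+\mathrm i\tau t)|$ at $(x,\tau)=(x_0,0)$ is $-L\kappa B_e$. By (3.4), (5.1) and continuity, there are a ball $U$ about $x_0$, compactly contained in the relative interior of $e$, and $\tau_0>0$ such that
$$
|Z(x+\mathrm i\tau t)|\,\mathrm e^{\Gamma(L+2)G_T(x+\mathrm i\tau t)}\le|Z(x)|\,\mathrm e^{-c\tau},\qquad x\in U,\ 0\le\tau\le\tau_0 .
$$
Choose a smooth function $\tau(x)\in[0,\tau_0]$ supported in $U$ with $\tau(x_0)>0$. Cauchy's theorem on the lines parallel to $t$ gives
$$
\int_eZ^n\varphi\,dx=\int_e(Z^n\varphi)(x+\mathrm i\tau(x)t)\,(1+\mathrm i\,\partial_t\tau(x))\,dx .
$$
Since $\deg\varphi\le\Gamma(L+2)(n+1)$, Lemma 3.1(a) bounds the last integrand by
$$
C\big(|Z(x)|\,\mathrm e^{-c\tau(x)}\big)^n\|\varphi\|_{L^\infty(T)}.
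$$
The maximum of $|Z|\mathrm e^{-c\tau}$ on $e$ is less than $1$. Finally $P(x_0)\to1$, so the normalized real part of $P$ is the required polynomial. $\square$

**Theorem 5.2.** *Let $T$ be proper and $0<\Gamma<\gamma(T)$. There is $c>0$ such that, for all large $k$, some $v\in V_h$ with $[v]_{1,T}>0$ satisfies*
$$
\|\Delta_wv\|_T\le\mathrm e^{-ck}\,[v]_{1,T}\qquad\text{for all }j\le\Gamma k .
$$

*Proof.* Choose $\Gamma'\in(\Gamma,\gamma(T))$ and $e,x_0,t$ with $B_e(x_0,t)>\Gamma'B_T(x_0,t)$. Take $p\in P_{k-1}(e)$ from Lemma 5.1. Let $v_n=p$ on $e$, and let all other components of $v$ vanish. For large $k$ we have $j\le\Gamma'(k-1)$. Then (2.3) and (2.4) give $\|\Delta_wv\|_T\le Ck^{2d}\mathrm e^{-ck}\|p\|_e$, and we decrease $c$. $\square$

Theorems 3.7 and 5.2 combine to give the following.

**Corollary 5.3.** *Fix a proper element $T$ and $A>0$. Let $j_*(k)$ be the least $j>k$ for which $\|\Delta_wv\|_T\ge k^{-A}[v]_{1,T}$ for all $v\in V_h$. Then*
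$$
\lim_{k\to\infty}\frac{j_*(k)}k=\gamma(T).
$$

Suppose the face $e$ in the proof of Theorem 5.2 separates $T$ from its mirror image. Then $v\in V_h^0$ and the bound holds on both elements. So the threshold is sharp for the assembled system as well.

**Remark 5.4.** The weak gradient in $[P_j(T)]^d$ satisfies $(\nabla_wv,\boldsymbol\tau)_T=(\nabla v_0,\boldsymbol\tau)_T-\langle\alpha,\boldsymbol\tau\cdot\mathbf n\rangle_{\partial T}$. Test it with $b\nabla v_0$ and $q\mathbf n_e$, as in Theorem 3.7. Under (3.9), this shows that $\|\nabla_wv\|_T^2$ is uniformly equivalent to $\|\nabla v_0\|_T^2+j^2h_T^{-1}\|\alpha\|_{\partial T}^2$. Taking $v_b=p$ from Lemma 5.1 gives exponential instability below $\gamma(T)$. The threshold for second order problems is therefore the same.

## 6. Divergence for a Fixed Degree Increment

Let $j=k+m$ with $m\ge1$ fixed. We show that the unstable modes can be excited by the load. Throughout, $k$ is large.

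**Lemma 6.1.** *For a proper element $T$, there is a subspace $U_T\subset P_j(T)$ of codimension at most $Ck^{d-2}$ with the following property. For each $\sigma\in U_T$ there is $w\in P_k(T)$ such that $w$ and $\Delta w-\sigma$ vanish with their gradients on $\partial T$, and $\|w\|_T\le k^C\|\sigma\|_T$.*

*Proof.* Let $h_T=1$ and $n=k-5N-d$. For a face $e=e_1$, put $b=\lambda_2\cdots\lambda_N$ and $\partial=\nabla\lambda_1\cdot\nabla$. Let $U_T$ consist of those $\sigma$ for which, on the hyperplane $H$ of every face,
$$
\sigma=b^5p_0,\qquad\partial\sigma=b^5p_1,\qquad p_0,p_1\in P_n(H).
$$
Its codimension is at most $2N(\dim P_j(H)-\dim P_n(H))\le Ck^{d-2}$.

Let $\|\sigma\|_T=1$, and let $p$ be $p_0$ or $p_1$. We claim that
$$
|p|\le k^C\mathrm e^{nG_T}\quad\text{on }H_{\mathbb C}. \tag{6.1}
$$
By (2.4) and Lemma 3.1(a), $|b^5p|\le k^C\mathrm e^{jG_T}$. Each factor $\lambda_i$ can be removed at the cost of a factor $Ck^2$. This is clear if $\lambda_i$ is constant on $H$ or if $|\lambda_i(z)|\ge k^{-2}$. Otherwise take a tangent vector $t$ with $t\cdot\nabla\lambda_i=1$, and use the maximum principle on the disc $\{z+\zeta t:|\zeta|\le2k^{-2}\}$. On its boundary $|\lambda_i|\ge k^{-2}$, and $jG_T$ varies by $O(1)$ on it by (3.2). Thus $|p|\le k^C\mathrm e^{jG_T}$.

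Place the origin in $e$. As $j-n$ is fixed, (6.1) follows for $|z|\le k$. For $|z|\ge k$, (3.1) gives $G_T(z)=\log S(z)+O(1/k)$, where
$$
S(z)=2\max_{\mu\in M_T}\sum_i\mu_i|z\cdot\nabla\lambda_i|
$$
is a complex norm. Hence $|p|\le k^CS^n$ on $|z|=k$. Since $\deg p\le n$, the maximum principle for $\zeta^{-n}p(\zeta z)$ on $|\zeta|\ge1$ extends this bound to $|z|\ge k$. This proves (6.1).

By Lemma 3.5 and $\omega_a\le Ck^2$, the polynomials $p_0,p_1$ have extensions $F_0,F_1$ of degree at most $n+d+2$, bounded by $k^C$ on $T$. Set
$$
A_0=b^5F_0,\qquad A_1=b^5F_1-3\,\partial A_0,\qquad w_e=\tfrac12\lambda_1^2A_0+\tfrac16\lambda_1^3A_1 .
$$
Then $w_e\in P_k(T)$, and it is divisible by $\lambda_1^2b^4$. On $e$ we have $\Delta w_e=A_0=\sigma$ and $\partial\Delta w_e=3\,\partial A_0+A_1=\partial\sigma$. On the other faces, $\Delta w_e$ vanishes with its gradient. Take $w=\sum_ew_e$. $\square$

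**Theorem 6.2.** *Fix a mesh of proper elements. Suppose that an interior face $e=T_1\cap T_2$ has a point $x_0$ and a direction $t$ with*
$$
B_e(x_0,t)>\max\{B_{T_1}(x_0,t),\,B_{T_2}(x_0,t)\}. \tag{6.2}
$$
*Let $j=k+m$ and $g=\phi=0$, and assume that (2.2) is uniquely solvable for all large $k$. Then for every $s\in\mathbb N$ there are $f\in C^s(\overline\Omega)$ and $c>0$ such that*
$$
\limsup_{k\to\infty}\ \mathrm e^{-ck}\,\|u_n\|_e=\infty .
$$

Unique solvability holds if $m\ge2N-1$ on every element [18]. The conclusion concerns the face unknown $u_n$, and makes no claim about $u_0$.

*Proof.* Choose $\Gamma>1$ such that Lemma 5.1 applies to $T_1$ and $T_2$. Let $r=\lceil k^{1-1/(2d)}\rceil$, and take $p\in P_{k-1-r}(e)$ from that lemma. For $q\in P_r(e)$, let $y_q\in V_h^0$ have $v_n=pq$ on $e$ as its only nonzero component.

Since $\dim P_r(e)/k^{d-2}\to\infty$, there is $q\ne0$ such that $\sigma=\Delta_wy_q$ lies in $U_{T_1}$ on $T_1$ and in $U_{T_2}$ on $T_2$. Extend $q$ constantly in the normal direction, and normalize $\|q\|_{L^\infty(T_1\cup T_2)}=1$. As $j+r\le\Gamma(k-1-r)$, Lemma 5.1 applied to $q\sigma$, together with (2.4), gives
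$$
\|\sigma\|_\Omega\le\mathrm e^{-c_1k}
$$
for some $c_1>0$.

By (2.4), $|p|\ge\frac12$ on a ball $D\subset e$ of radius $ck^{-2}$. Chebyshev's growth estimate gives $1\le(Ck^2)^r\|q\|_{L^\infty(D)}$. Since $r\log k=o(k)$, we get $\|pq\|_e\ge\mathrm e^{-o(k)}$.

Take $w$ from Lemma 6.1 on $T_1$ and $T_2$, and $w=0$ elsewhere. Put $u_h=\{w,0,0\}-y_q\in V_h^0$. By (2.3), $\theta=\Delta_wu_h$ equals $\Delta w-\sigma$, which vanishes with its gradient on all element boundaries. So (2.1) gives
$$
(\Delta_wu_h,\Delta_wv)_{\mathcal T_h}=(\Delta\theta,v_0)_{\mathcal T_h}\qquad\forall v\in V_h^0 .
$$

On $T=T_1,T_2$, let $f_k$ be the element of $(\lambda_1\cdots\lambda_N)^{s+1}P_k(T)$ with the same moments against $P_k(T)$ as $\Delta\theta$. Put $f_k=0$ elsewhere. Then $f_k\in C^s(\overline\Omega)$, and $u_h$ solves (2.2) with load $f_k$. The weight $(\lambda_1\cdots\lambda_N)^{s+1}$ is at least $k^{-C}$ on $T'$, so (2.5) and (2.4) give
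$$
\|f_k\|_{C^s}\le k^C\|\sigma\|_\Omega\le k^C\mathrm e^{-c_1k}.
$$
Since $u_n=-pq$ on $e$, the solution operator $f\mapsto u_n|_e$ from $C^s(\overline\Omega)$ to $L^2(e)$ has norm at least $\mathrm e^{c_1k/2}$ for large $k$. The uniform boundedness principle gives the claim with $c=c_1/4$. $\square$

## 7. Nonconvex Elements and Hanging Nodes

**Theorem 7.1.** *Let $T$ be an element that is not proper. There are $c,C>0$, depending on the shape of $T$ and its faces, such that the following hold.*

*(a) If $j\ge Ck^2$, then $\|\Delta_wv\|_T\ge c\,[v]_{k,T}$ for all $v\in V_h$.*

*(b) For every $j>k$, some $v\in V_h$ with $[v]_{1,T}>0$ satisfies $\|\Delta_wv\|_T\le Cj^{2d}\,\mathrm e^{-ck^2/j}\,[v]_{1,T}$.*

*In particular, a coercivity constant of at least $k^{-A}$ requires $j\ge c_Ak^2/\log k$.*

*Proof.* Let $h_T=1$.

(a) Triangulate $T$ so that each boundary facet of a simplex lies in a single face. Let $X\subset H^2(T)$ be the space of $C^1$ piecewise polynomials of degree at most $\Lambda k$. Let $\mathcal L(\varphi)$ denote the right side of (2.3), and put $D=\sup_{\varphi\in X\setminus\{0\}}\mathcal L(\varphi)/\|\varphi\|_T$.

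On each simplex, build the test functions from the proof of Theorem 3.7, using only the facets that lie on $\partial T$. Their extensions by zero belong to $X$ if the constant $\Lambda$ is large enough. That proof therefore gives $[v]_{k,T}\le CD$.

For $\varphi\in X$ we have $|\varphi|_{2,T}\le Ck^4\|\varphi\|_T$. For $j\ge k^2$, (2.6) then gives $\|\pi_j\varphi\|_T\le C\|\varphi\|_T$ and
$$
|\mathcal L(\varphi-\pi_j\varphi)|\le C\big(k^4j^{-2}+kj^{-1/2}+k^3j^{-3/2}\big)[v]_{k,T}\|\varphi\|_T .
$$
Since $\mathcal L(\pi_j\varphi)=(\Delta_wv,\pi_j\varphi)_T$, we obtain
$$
[v]_{k,T}\le C\|\Delta_wv\|_T+C(k^2/j)^{1/2}[v]_{k,T}.
$$
The last term is absorbed when $j/k^2$ is large.

(b) Either $T$ has a reflex dihedral angle, or it is convex and one of its facets is split into several faces. In both cases there are a face $e$ and a point $x_0$ in the relative interior of a facet of $e$ such that $T$ contains a neighborhood of $x_0$ in the hyperplane $H$ of $e$. Choose orthonormal coordinates $x=(s,x')$ on $H$ with $x_0=0$, with that facet in $\{s=0\}$, and with $e\subset\{s\ge0\}$. Let $b$ be the product of affine functions defining the other facets of $e$, normalized by $b(0)=1$.

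Let $r=\lfloor\kappa k^2/j\rfloor\le\kappa k$, with a small $\kappa>0$ fixed below. If $r=0$, the claim follows from (2.3) and (2.4). Otherwise let $n=\lfloor k/(4r)\rfloor$, and let $\chi(s)=\chi(s;0)$ be given by (3.6) with this $n$ and $L=1$. Then $\chi(0)=1$ and $0\le s\chi(s)\le n^{-2}$ on $[0,1]$. Define
$$
\Psi=(s\chi(s)b)^r(1-|x|^2)^{\lfloor k/4\rfloor},\qquad p=\partial_s^r\Psi .
$$
For small $\kappa$ we have $p\in P_{k-1}(e)$, and $p(0)=r!$. Since $\Psi$ vanishes to order $r$ on $\partial e$,
$$
\langle p,\varphi\rangle_e=(-1)^r\langle\Psi,\partial_s^r\varphi\rangle_e,\qquad|\Psi|\le(Cr^2/k^2)^r(1-|x|^2)^{\lfloor k/4\rfloor}.
$$

Let $\varphi\in P_j(T)$ with $\|\varphi\|_{L^\infty(T)}=1$. For $x\in e$ near $0$, the element contains a segment of fixed length in the $s$-direction centered at $x$. Lemma 3.1(a) and (3.3), applied to this segment, give $|\varphi|\le C^r$ on the complex $s$-disc of radius $r/j$ about $x$. Hence $|\partial_s^r\varphi(x)|\le r!\,(Cj/r)^r$.

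At any $x\in e$, Lemma 3.1(a) and (3.2), applied to $e$, give $|\varphi|\le C^r$ on the disc of radius $(r/j)^2$. Hence $|\partial_s^r\varphi(x)|\le r!\,(Cj^2/r^2)^r$. Using the first bound near $0$ and the second elsewhere, we find
$$
\frac{|\langle p,\varphi\rangle_e|}{r!}\le C\Big(\frac{Cjr}{k^2}\Big)^r+C\Big(\frac{Cj^2}{k^2}\Big)^r\mathrm e^{-ck},
$$
with constants independent of $\kappa$. Here $jr/k^2\le\kappa$ and $r\log(Cj^2/k^2)\le C\kappa k$. For small $\kappa$, the right side is therefore at most $C\mathrm e^{-r}$.

By (2.4), $r!=p(0)\le Ck^d\|p\|_e$ and $1\le Cj^d\|\varphi\|_T$. Taking $v_n=p$ on $e$ as the only nonzero component of $v$ proves (b). $\square$

## 8. Examples

**Classical elements.** Suppose that $T$ has an affine projection onto its face $e$. Composition with it turns an affine partition of unity on $e$ into one on $T$, so $B_T=B_e$. Hence $\gamma=1$ for simplices, parallelepipeds, triangular prisms and pyramids over a parallelogram.

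**Polygons.** Let $e_2,e_3$ be the edges adjacent to $e=e_1$. On $e$, every $\lambda_i$ with $i\ge4$ is a combination of $\lambda_2$ and $\lambda_3$ with two positive coefficients. For such a combination the subadditivity in Lemma 2.1 is strict. So the only maximizer for $B_e$ is the $\mu\in M_e$ supported on $\{2,3\}$.

This $\mu$ comes from $M_T$ exactly when $1-\mu_2\lambda_2-\mu_3\lambda_3$ is a nonnegative multiple of $\lambda_1$. That holds exactly when the two angles at the ends of $e$ sum to at most $\pi$. Otherwise $B_T<B_e$ at every interior point of $e$. Summing the angle condition over all edges gives $2(N-2)\le N$, with equality on every edge if $N=4$. Therefore *a proper polygon has $\gamma(T)=1$ if and only if it is a triangle or a parallelogram.*

Condition (6.2) thus holds on every interior edge whose angle sum exceeds $\pi$ on both sides. This includes an edge between two regular hexagons. It also includes the short edges in the pentagonal meshes of [18, Section 7], where the angles on each side are $\pi/2$ and $3\pi/4$.

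**Regular polygons.** Take the regular $N$-gon centered at the origin with inradius $1$ and outer normals $\mathbf n_i$, and rescale so that $\lambda_i=1-x\cdot\mathbf n_i$. Then $M_T$ consists of the probability vectors with $\sum\mu_i\mathbf n_i=0$. Let $\theta_i$ be the angle from $\mathbf n_1$ to $\mathbf n_i$. Parametrize $e$ by arclength $\xi\in[-\tau,\tau]$, where $\tau=\tan(\pi/N)$. For a unit tangent vector,
$$
\lambda_i|_e=1-\cos\theta_i-\xi\sin\theta_i,\qquad B_e^2=\frac1{\tau^2-\xi^2}.
$$
At $\xi=0$, the sum in (2.7) is $\sum_{i\ge2}\mu_i(1+\cos\theta_i)=1-2\mu_1\le1$ for $\mu\in M_T$. So $\gamma(T)\ge\cot(\pi/N)$.

For even $N$, give each neighbor of $e$ the weight $1/(2+2\cos(2\pi/N))$, and give the remaining weight to the opposite edge. This $\mu$ lies in $M_T$ and yields $B_T^2\ge\tau^2/(\tau^2-\xi^2)$. Thus
$$
\gamma(T)=\cot(\pi/N)\qquad\text{for even }N .
$$
The threshold is $j\sim\sqrt3\,k$ on the regular hexagon. For large even $N$ it is about $kN/\pi$, although $j=k+2N-1$ already gives unique solvability.
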